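# Correcting Bit Flips Against a Slightly Delayed Adversary

Claude

*Autonomous unpublished manuscript*

## Abstract

An adversary who may flip a fraction $p$ of the bits of a codeword is called $\Delta$-delayed if its decision on bit $i$ depends only on the message and on the first $i-\Delta$ transmitted bits. The capacity is known for $\Delta=0$, where it falls below $1-H(p)$ for $p>p^*\approx0.08$ and vanishes at $p=1/4$. It is also known for $\Delta=\Omega(n)$, where it equals $1-H(p)$.

We determine how much delay is needed to reach $1-H(p)$. Any delay that tends to infinity suffices, with explicit polynomial-time codes and exponentially small error. For $p>p^*$, no constant delay suffices. We also show that, for every constant $\Delta\ge1$, a positive rate with exponentially small error is achievable if and only if $p<\frac12-\frac1{4\Delta}$.

Our codes build on an idea of Fargion, Gelles, and Gupta from interactive coding: a constant-size random encoding makes the effect of an oblivious corruption random. We use the fact that the adversary needs to be oblivious only while one such encoding is in transit.

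## 1 Introduction

How much can be communicated over a binary channel that flips up to $pn$ of $n$ bits depends on what the noise knows. If the flips are chosen without seeing the codeword, the capacity is $1-H(p)$ for every $p<1/2$, and efficient codes achieve it [CN88, Lan08, GS16]. If the adversary sees the entire codeword, the Plotkin bound rules out any positive rate for $p\ge1/4$.

A jammer listening to the channel lies between these extremes, since it hears only the past and needs time to react. We call an adversary *$\Delta$-delayed* if it decides whether to flip bit $i$ after seeing bits $1,\dots,i-\Delta$. It knows the message and is computationally unbounded. The encoder has private coins and shares no randomness with the decoder. Write $C_\Delta(p)$ for the capacity, and let
$$F_\theta(p)=\inf\{\alpha(1-H(q)) : \alpha\in[0,1],\ q\in[0,\tfrac12],\ \alpha q+(1-\alpha)\theta<p\}.$$

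Chen, Jaggi, and Langberg [CJL15], matching a bound of Dey, Jaggi, Langberg, and Sarwate [DJLS13], proved that $C_0(p)=F_{1/4}(p)$. This is smaller than $1-H(p)$ exactly when $p>p^*\approx0.08$. At the other end, a delay linear in $n$ restores the capacity $1-H(p)$, through random codes [DJLS10]. For *erasures*, one bit of delay already restores the capacity of the random channel [DJLS16]. For bit flips, the range between zero and linear delay has, to our knowledge, remained open.

Our main result locates the transition.

**Theorem 1.1 (Main).** *Let $0<p<1/2$.*

1. *For every $\varepsilon>0$ there are a constant $\Delta$ and explicit codes of rate at least $1-H(p)-\varepsilon$, with polynomial-time encoding and decoding, whose error probability against $\Delta$-delayed adversaries is $2^{-\Omega(n)}$.*
2. *If $p>p^*$, then $C_\Delta(p)<1-H(p)$ for every constant $\Delta$.*

Thus, for $p>p^*$, the capacity under delay $\Delta(n)$ equals $1-H(p)$ if and only if $\Delta(n)\to\infty$. Our second result gives the noise resilience of each constant delay.

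**Theorem 1.2.** *Let $\Delta\ge1$ be a constant, and let $\theta_\Delta=\frac12-\frac1{4\Delta}$.*

1. *If $p<\theta_\Delta$, there are codes of positive rate with error probability $2^{-\Omega(n)}$ against $\Delta$-delayed adversaries.*
2. *For every constant $R>F_{\theta_\Delta}(p)$, codes of rate $R$ have error probability at least $2^{-(\log n)^{O(1)}}$. For $p\ge\theta_\Delta$, this applies to every $R>0$.*

With exponentially small error, one bit of delay therefore gives no rate beyond $C_0(p)$, unlike the case of erasures. Two bits of delay raise the resilience from $1/4$ to $3/8$.

Our results have three limitations. We do not compute $C_\Delta(p)$ for all $p$ and constant $\Delta$. The decoder in Theorem 1.2(1) is not efficient. Theorem 1.2(2) says nothing about error probabilities that vanish slowly, whereas Theorem 1.1(2) covers every vanishing error probability.

### 1.1 Techniques

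**Obliviousness for the length of one packet.** Fargion, Gelles, and Gupta [FGG24] encode each transmission of an interactive protocol with a random code of constant length. An oblivious adversary then chooses where to strike, but the effect is random and is often an erasure. They design their scheme in an intermediary model that captures this, and let an outer layer absorb the corruptions that go undetected. Their adversary is oblivious throughout the execution. A $\Delta$-delayed adversary is oblivious to any packet of $\Delta$ bits that is drawn with fresh coins, and this turns out to be enough.

**The keyed erasure–flip model.** Turning flips into erasures would waste too much rate, so we need a different intermediary model. Our packets have rate close to one. Each hides a fresh key and shuffles its data bits. Unless about half of the packet is flipped, the receiver recovers the key, and the flips land on random data bits. In effect, the adversary chooses only a noise level for each packet. An expander evens out these levels, and the keys let us use random linear codes that the adversary learns too late. Hiding control information among the data follows Guruswami and Smith [GS16], and the use of the expander follows Alon, Edmonds, and Luby [AEL95].

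**Making the most of a short packet.** For Theorem 1.2(1), each symbol is a slightly biased distribution on $\Delta$ bits. Of any two symbols, one has much stronger single-bit biases and the other has much stronger correlations. To confuse them, the noise must destroy the biases in one case and all the correlations in the other. A nonnegative function without correlations has total single-bit bias at most one, and this yields $\theta_\Delta$. Distinguishing codewords by widely separated noise levels is an idea of [DJLS16].

**Attacks with a delay.** Both impossibility results refine the babble-and-push attack [DJLS13], in which the adversary adds random noise to a prefix and then pushes the rest toward a second codeword. A delayed adversary does not see the bit it is pushing. Near rate $1-H(p)$ it can predict that bit. In general, it can turn a bit of stronger bias into a bit of weaker bias without seeing it. We couple all codewords so that this operation is consistent across pairs.

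### 1.2 Related Work

The monograph [DJLSZ24] surveys channels between the oblivious and the omniscient. Delayed adversaries over large alphabets are studied in [DJL13]. Efficient codes of rate near $1-H(p)$ are known for adversaries that see the codeword but have bounded memory [GS16, SS21]. Those results restrict the adversary's computation, which we do not. Our packets play the role that algebraic manipulation detection codes [CDFPW08] play in [FGG24]. Lemma 5.3 is a quantitative relative of a principle of Komlós [Kom90], which was used for a generalized Plotkin bound in [WBBJ19].

### 1.3 Paper Outline

Section 2 defines the two noise models. Section 3 proves Theorem 1.1(1), and Section 4 proves Theorem 1.2(1). Both impossibility results appear in Section 5. A combinatorial lemma is deferred to Appendix A.

## 2 Preliminaries

**Notations.** We write $H$ for entropy in bits, including the binary entropy function, and $d(\cdot,\cdot)$ for Hamming distance. We use the inequalities of Hoeffding and Azuma in their standard forms. An event is *overwhelming* if it fails with probability $2^{-\Omega(n)}$. Hidden constants may depend on all parameters except $n$.

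### 2.1 Codes

A code of length $n$ and rate $R$ consists of a randomized encoder from $2^{Rn}$ messages to $\{0,1\}^n$ and a decoder. Its error probability is the maximum, over messages and adversaries, of the probability of a wrong output. The capacity is the supremum of the rates at which this probability can be made to vanish as $n\to\infty$. Independent random flips show that it is at most $1-H(p)$ for every delay.

We use three known results.

**Theorem 2.1** ([Alo21, Theorem 1.3]). *For every even $B\ge4$ and all large $N$, one can construct in polynomial time a $B$-regular graph on $N$ vertices whose nontrivial eigenvalues have absolute value at most $3\sqrt B$.*

**Theorem 2.2** (concatenated codes [For66, Jus72]). *For every $\varepsilon>0$ there are $\delta>0$ and explicit binary codes of every large length, with rate at least $1-\varepsilon$, that are encodable and decodable from a fraction $\delta$ of errors in polynomial time.*

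**Theorem 2.3** (Mrs. Gerber's Lemma [WZ73]). *Let $X\in\{0,1\}^n$ satisfy $H(X\mid M)=nH(\nu)$ with $\nu\le1/2$. If $Y$ is obtained from $X$ by flipping each bit independently with probability $q\le1/2$, then $H(Y\mid M)\ge nH(q+\nu(1-2q))$.*

### 2.2 Noise Models

**The delayed model.** The encoder sends $X$ and the decoder receives $Y=X\oplus E$. The bit $E_i$ is a function of the message, of $X_1,\dots,X_{i-\Delta}$, and of the adversary's coins. The weight of $E$ never exceeds $pn$.

Split the transmission into consecutive *packets* of $\Delta$ bits. Then the noise on a packet is determined by the message, the earlier packets, and the adversary's coins. Our codes use only this property.

**The keyed erasure–flip model (KEF).** This model has parameters $K,k,\gamma,\beta$ and runs for $N$ steps. Step $j$ proceeds as follows.

1. Knowing the message and the entire past, the adversary picks a level $p_j\in[0,1]$, subject to $\sum_jp_j\le pN$. It also picks a joint distribution for a flag, *erased* or *delivered*, and a vector $f_j\in\{0,1\}^k$. The distribution must satisfy two conditions.
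   - (a) If $p_j<1/2-2\gamma$, the probability of *erased* is at most $\gamma$.
   - (b) Given *delivered*, each bit of $f_j$ is $1$ with probability at most $p_j+4\gamma$.
2. The flag and $f_j$ are sampled. Independently, a uniform key $a_j\in\mathbb F_2^K$ is drawn. The sender computes $k$ data bits $w_j$ from the message and $a_j$.
3. The receiver gets $\bot$ if the flag is *erased*, and $(a_j,w_j\oplus f_j)$ otherwise.

At the end, the adversary may replace the outputs of any $\beta N$ steps arbitrarily.

## 3 A Capacity-Achieving Code via Code Concatenation

In this section we prove Theorem 1.1(1). We first give a code for the KEF model, and then implement each step by one packet. Throughout, $N=\Theta(n)$.

**Parameters.** Assume $\varepsilon<1-H(p)$, and put $c=\log(1/p)>1$. Take the outer code of Theorem 2.2 with rate $1-\varepsilon/2$, and let $\delta$ be its error tolerance. Choose $0<\gamma\le\min\{\delta/4,1/8\}$ so that
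$$(1-\varepsilon/2)(1-2\gamma)(1-H(p)-10c\gamma)\ge1-H(p)-\varepsilon. \tag{1}$$
Choose an even $B$ so large that $\frac9{\gamma^2B}$, $\frac{2c^2}{\gamma^2B}$ and $2^{1-\gamma B}$ are all at most $\gamma$. Set
$$K=\lfloor(1-H(p)-9c\gamma)B\rfloor,\qquad \beta=\gamma/B.$$
Then $K\ge(1-H(p)-10c\gamma)B$. The constant $k$ is a multiple of $B$, fixed in Section 3.2.

**Encoding.** Identify the $N$ steps with the vertices of the graph of Theorem 2.1. Place $k/B$ *blocks* at each vertex, for a total of $N'=Nk/B$. Encode the message with the outer code into $KN'$ bits, and give each block $b$ a piece $v_b\in\mathbb F_2^K$.

The *steps of $b$* are the $B$ neighbors of its vertex. In each such step $j$, block $b$ contributes the data bit $\langle a_j,v_b\rangle$. Every step thus carries exactly $k$ bits.

**Decoding.** The *score* of $v\in\mathbb F_2^K$ for block $b$ is a product with one factor for each step $j$ of $b$. The factor is

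- $1$, if step $j$ is erased;
- $2(1-p)$, if the bit received for $b$ equals $\langle a_j,v\rangle$;
- $2p$, otherwise.

The decoder picks a value of maximal score for each block and runs the outer decoder.

### 3.1 Analysis

The next two lemmas concern the scores before the final replacement of $\beta N$ outputs.

**Lemma 3.1.** *With overwhelming probability, for all but $\gamma N'$ blocks $b$, every $v\ne v_b$ has score below $2^{K+\gamma B}$.*

*Proof.* Let $Z_b(j)$ be the sum, over $v\ne v_b$, of the product of the factors of $v$ from steps up to $j$. Given the past, the flag, and $f_j$, the bit $\langle a_j,v-v_b\rangle$ is uniform. Each new factor therefore has conditional mean $1$.

It follows that $\sum_bZ_b(j)$ is a martingale. It starts below $2^KN'$, and its increments are at most $k2^{K+B}$ in absolute value. By Azuma's inequality, it ends below $2^{K+1}N'$ with overwhelming probability. In that case at most $2^{1-\gamma B}N'\le\gamma N'$ blocks have $Z_b(N)\ge2^{K+\gamma B}$. ∎

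**Lemma 3.2.** *With overwhelming probability, for all but $2\gamma N'$ blocks $b$, the score of $v_b$ is at least $2^{(1-H(p)-7c\gamma)B}$.*

*Proof.* Consider the affine function
$$\Lambda(x)=1+(1-x)\log(1-p)+x\log p.$$
Its slope lies in $[-c,0]$, it is at most $1$ for $x\ge0$, and it satisfies $\Lambda(p)=1-H(p)$ and $\Lambda(1/2)\le0$.

Let $\xi_{b,j}$ be the logarithm of the factor of $v_b$ in step $j$, so that $|\xi_{b,j}|\le c$. Condition on the past. If the step is delivered, the mean of $\xi_{b,j}$ is at least $\Lambda(p_j)-4c\gamma$, by (b). If it is erased, then $\xi_{b,j}=0$. When $p_j\ge1/2-2\gamma$, we have $0\ge\Lambda(p_j)-2c\gamma$. When $p_j<1/2-2\gamma$, an erasure has probability at most $\gamma$ by (a), and $0\ge\Lambda(p_j)-1$. Altogether,
$$\mathbb E[\xi_{b,j}\mid\text{past}]\ge\Lambda(p_j)-5c\gamma. \tag{2}$$

Let $D_b(j)$ be the sum of $\xi_{b,i}-\mathbb E[\xi_{b,i}\mid\text{past}]$ over the steps $i\le j$ of $b$, and let $t_b(j)$ be the number of these steps. The conditional variance of each term is at most $c^2$. Hence $\sum_b(D_b(j)^2-c^2t_b(j))$ is a supermartingale, and its increments are bounded by a constant.

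By Azuma's inequality, $\sum_bD_b(N)^2\le2c^2BN'$ with overwhelming probability. Then all but $\gamma N'$ blocks have $D_b(N)\ge-\gamma B$.

Now let $\bar p\le p$ be the average of all the levels, and let $\bar p_g$ be their average over the neighbors of vertex $g$. Whatever the levels are, the eigenvalue bound gives $\sum_g(\bar p_g-\bar p)^2\le9N/B$. So all but $\gamma N'$ blocks sit at a vertex with $\bar p_g\le p+\gamma$.

For a block with both properties, (2) shows that the logarithm of the score is at least
$$B\big(\Lambda(p+\gamma)-5c\gamma-\gamma\big)\ge B(1-H(p)-7c\gamma).\qquad∎$$

Since $K+\gamma B\le(1-H(p)-8c\gamma)B$, the true value has the highest score in all but $3\gamma N'$ blocks. The replaced steps affect at most $\beta Nk=\gamma N'$ further blocks. The outer code thus sees at most a fraction $4\gamma\le\delta$ of errors, and decoding succeeds in the KEF model with overwhelming probability.

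### 3.2 Obtaining a Code for the Delayed Model

Let $\Delta$ be a large prime, and let $k$ be a multiple of $B$ in $[(1-2\gamma)\Delta,(1-\gamma)\Delta]$. Index the positions of a packet by $\mathbb Z_\Delta$. A *seed* is a tuple
$$s=(a,\sigma,r_0,r_1)\in\mathcal S=\mathbb F_2^K\times\mathbb Z_k\times\mathbb Z_\Delta\times(\mathbb Z_\Delta\setminus\{0\}).$$
The code contains a public table with a pad $\pi_s\in\{0,1\}^\Delta$ for each seed.

Let $w:\mathbb F_2^K\to\{0,1\}^k$ describe the data of a step as a function of its key. The sender draws a uniform seed $s$ and forms a word $W_s$ as follows.

- Bit $i$ of $w(a)$, for $0\le i<k$, goes to position $r_0+r_1((i+\sigma)\bmod k)$.
- The remaining positions, $T_s=\{r_0+r_1i:k\le i<\Delta\}$, are *markers* and are set to zero.

The packet is $W_s\oplus\pi_s$.

A seed $s'$ *fires* on a received packet $z$ if $z\oplus\pi_{s'}$ has fewer than $(1/2-\gamma)(\Delta-k)$ ones in $T_{s'}$. If exactly one seed fires, the receiver uses it to read the key and the data bits. Otherwise it outputs $\bot$.

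**Lemma 3.3.** *For all large primes $\Delta$, there is a table with the following property. For every $w$ and every $e\in\{0,1\}^\Delta$, at most $\beta|\mathcal S|/2$ seeds $s$ are such that some $s'\ne s$ fires on $W_s\oplus\pi_s\oplus e$.*

*Proof.* Choose the pads uniformly and independently. Fix $w$ and $e$, and order the seeds. Given the pads of the earlier seeds, $W_s\oplus\pi_s\oplus e$ is uniform. By Hoeffding's inequality, some earlier seed fires on it with probability at most $\beta_0=|\mathcal S|\exp(-2\gamma^3\Delta)$. This event depends only on the pads up to $s$.

The probability that it occurs for at least $\beta|\mathcal S|/4$ seeds is therefore at most $2^{|\mathcal S|}\beta_0^{\beta|\mathcal S|/4}$. This is at most $2^{-|\mathcal S|}$ for large $\Delta$. Reversing the order gives the same bound for later seeds.

There are $2^{\Delta+k2^K}$ choices of $(e,w)$, while $|\mathcal S|=2^Kk\Delta(\Delta-1)$. A union bound completes the proof. ∎

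The table has constant size and can be found by exhaustive search.

*Proof of Theorem 1.1(1).* Let $n=N\Delta$, and send one packet per step. The noise $e_j$ on packet $j$ is determined before its seed $s$ is drawn. Let $p_j$ be the fraction of ones in $e_j$, so $\sum_jp_j\le pN$.

Set the flag to *erased* if $s$ itself does not fire, and let $f_j$ consist of the bits of $e_j$ at the data positions. Given $e_j$, the flag depends only on $(r_0,r_1)$, and $f_j$ depends only on $(r_0,r_1,\sigma)$. Both are thus independent of the key.

For (a), any two markers form a uniform pair of distinct positions. The fraction of flipped markers therefore has mean $p_j$ and variance at most $1/(4\gamma\Delta)$. If $p_j<1/2-2\gamma$, Chebyshev's inequality bounds the erasure probability by $1/(4\gamma^3\Delta)$, which is at most $\gamma$ for large $\Delta$.

For (b), fix $(r_0,r_1)$. The shift $\sigma$ sends each data bit to a uniform data position. That bit is flipped with probability at most $p_j\Delta/k\le p_j+4\gamma$.

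The receiver's output agrees with the KEF model unless a seed other than $s$ fires. By Lemma 3.3 and Azuma's inequality, with overwhelming probability this happens in at most $\beta N$ steps. We count these as the replaced steps, and Section 3.1 applies.

The rate is at least $(1-\varepsilon/2)(K/B)(k/\Delta)$, which is at least $1-H(p)-\varepsilon$ by (1). Apart from the graph and the outer code, all operations act on objects of constant size. Lengths not divisible by $\Delta$ are handled by padding and using a slightly larger $p$. ∎

## 4 A Code with Optimal Noise Resilience

In this section we prove Theorem 1.2(1). We write bits as $\pm1$, so that noise acts by coordinatewise multiplication. For $x\in\{\pm1\}^\Delta$ and $S\subseteq[\Delta]$, let $x_S=\prod_{i\in S}x_i$. For a noise vector $e$, let $g(e)=\frac1\Delta\sum_ie_i$.

Since $p<\theta_\Delta$, we can choose $\gamma>0$ with $1-2p-\frac1{2\Delta}\ge3\gamma$. Put $\rho=\gamma2^{-\Delta}$, and fix an integer $L>1/\gamma$.

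**The packets.** For a symbol $\tau\in[L]$, let $s_\tau=2^{-\Delta}\rho^{\tau}$ and $r_\tau=2^{-\Delta}\rho^{L+1-\tau}$. Encode $\tau$ by a sample from
$$P_\tau(x)=2^{-\Delta}\Big(1+s_\tau\sum_ix_i+r_\tau\sum_{|S|\ge2}x_S\Big).$$
This is a probability distribution. Under it, $\mathbb E\,x_i=s_\tau$, and $\mathbb E\,x_S=r_\tau$ for $|S|\ge2$.

**The test.** For $\tau<\tau'$, define
$$\varphi_{\tau,\tau'}(y)=\frac1\Delta\Big(\frac1{s_\tau}\sum_iy_i-\frac12-\frac1{r_{\tau'}}\sum_{|S|\ge2}(-1)^{|S|}y_S\Big).$$
Set $\varphi_{\tau',\tau}=-\varphi_{\tau,\tau'}$ and $\varphi_{\tau,\tau}=0$.

### 4.1 Analysis

**Lemma 4.1.** *For all distinct $\tau,\tau'$ and all $e\in\{\pm1\}^\Delta$,*
$$\mathbb E_{x\sim P_\tau}\,\varphi_{\tau,\tau'}(xe)\ge g(e)-\frac1{2\Delta}-\gamma.$$

*Proof.* Let $G(e)=\sum_{|S|\ge2}(-1)^{|S|}e_S$. If $\tau<\tau'$, the expectation equals
$$g(e)-\frac1{2\Delta}-\frac{r_\tau}{r_{\tau'}}\cdot\frac{G(e)}\Delta.$$
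The claim follows from $r_\tau/r_{\tau'}\le\rho$ and $|G(e)|\le2^\Delta$.

If $\tau>\tau'$, the expectation equals
$$-\frac{s_\tau}{s_{\tau'}}g(e)+\frac1{2\Delta}+\frac{G(e)}\Delta,$$
and the first term is at least $-\rho$. Moreover,
$$G(e)=\prod_i(1-e_i)-1+\sum_ie_i\ge\Delta g(e)-1.$$
Substituting this bound gives the claim. ∎

*Proof of Theorem 1.2(1).* Let $n=N\Delta$. As before, other lengths are handled by padding. Since $L>1/\gamma$, the Gilbert–Varshamov bound gives a code in $[L]^N$ of positive rate and relative distance at least $1-\gamma$. Assign one of its words $\tau(m)$ to each of $2^{Rn}$ messages, where $R>0$ is small. Send independent packets drawn from $P_{\tau_1(m)},\dots,P_{\tau_N(m)}$.

Given the received packets $y_1,\dots,y_N$, the decoder outputs the message $m$ for which
$$\Phi_{m,m'}=\sum_j\varphi_{\tau_j(m),\tau_j(m')}(y_j)$$
is positive for all $m'\ne m$. By antisymmetry, there is at most one such message.

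Suppose that $m$ is sent, and fix $m'\ne m$. The noise $e_j$ is determined before packet $j$ is drawn, and $\sum_jg(e_j)\ge(1-2p)N$. Lemma 4.1 applies to all but at most $\gamma N$ terms of $\Phi_{m,m'}$. Each remaining term is zero, which falls short of the bound in the lemma by at most $1$. The conditional means of the terms therefore sum to at least
$$\big(1-2p-\tfrac1{2\Delta}-2\gamma\big)N\ge\gamma N.$$
The terms are bounded by a constant. By Azuma's inequality, $\Pr[\Phi_{m,m'}\le0]\le2^{-c_1n}$ for some $c_1>0$ that does not depend on $R$. Take $R<c_1/2$ and apply a union bound over $m'$. ∎

## 5 The Limits of Constant Delay

Throughout this section, the message $M$ is uniform and $X$ is its encoding. We may assume $R\le1$.

### 5.1 Confusing Two Messages

Both attacks produce an output that is equally plausible for two messages.

**Lemma 5.1.** *Let $(M,X,M',X',Y)$ have a law that is invariant under swapping $(M,X)$ with $(M',X')$. Suppose that $(M,X,Y)$ is distributed as a transmission against a $\Delta$-delayed adversary with no limit on its flips. Let $\mathcal E$ be the event that $M\ne M'$, $d(X,Y)\le pn$, and $d(X',Y)\le pn$. Then the error probability of the code is at least $\Pr[\mathcal E]/2$.*

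*Proof.* On $\mathcal E$, the decoder's output differs from $M$ or from $M'$. By symmetry, with probability at least $\Pr[\mathcal E]/2$, the event $\mathcal E$ holds and the output differs from $M$. Make the adversary stop flipping once its budget is exhausted. This does not change $Y$ on $\mathcal E$. ∎

Both attacks also begin in the same way. Fix $\alpha<1$, $q$, and $\kappa>0$ with $R\ge\alpha(1-H(q))+2\kappa$. The adversary flips each of the first $\ell=\lfloor\alpha n\rfloor$ bits independently with probability $q$. Let $Y_0$ be the received prefix. Call $M$ *light* if $\Pr[M\mid Y_0]\le2^{-\kappa n}$.

**Lemma 5.2.** *The message is light with probability at least $\kappa-2/n$.*

*Proof.* Let $\iota=-\log\Pr[M\mid Y_0]$. Then
$$\mathbb E\,\iota=H(M\mid Y_0)\ge Rn-\ell(1-H(q))\ge2\kappa n.$$
There are at most $2^n$ messages, so $\Pr[\iota>n+s]\le2^{-s}$ for all $s\ge0$. Hence $\mathbb E\,\iota\le\kappa n+n\Pr[\iota\ge\kappa n]+2$. ∎

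Each attack specifies a *state* $U$, which includes $M$. At position $\ell+\Delta$ the adversary knows $Y_0$, and it draws $U'$ from the law of $U$ given $Y_0$. Thus $U$ and $U'$ are independent and identically distributed given $Y_0$.

Each attack also specifies a property *good* of $(U,Y_0)$, which implies that $M$ is light and has probability at least $\kappa/2$. Finally, it specifies a symmetric relation *close*, such that any $Q$ good copies of $U$ include two that are close.

Given $Y_0$, exchangeability shows that two good copies are close with probability at least $Q^{-2}$. By Jensen's inequality, $U$ and $U'$ are both good with probability at least $\kappa^2/4$. The probability that $M$ is light and $M'=M$ is at most $2^{-\kappa n}$. Therefore,
$$\Pr[U,U'\text{ are good and close, and }M\ne M']\ge\frac{\kappa^2}{4Q^2}-2^{-\kappa n}. \tag{3}$$

### 5.2 Constant Delay Does Not Reach Capacity

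*Proof of Theorem 1.1(2).* Since $F_{1/4}(p)<1-H(p)$, we can choose $\alpha<1$, $q$, and $\kappa>0$ with
$$\alpha q+(1-\alpha)/4<p,\qquad \alpha(1-H(q))+3\kappa\le1-H(p).$$
Let $\gamma>0$ be small compared with the slack in the first inequality. Suppose that codes of rate $R\ge1-H(p)-\varepsilon$ have vanishing error, where $\varepsilon<\kappa$ is a sufficiently small constant.

*The codeword is predictable.* Write $H(X\mid M)=nH(\nu)$ with $\nu\le1/2$. Independent flips of probability $p-n^{-1/3}$ exceed the budget with probability $o(1)$. Fano's inequality and Theorem 2.3 then give
$$R\le1-H(p+\nu(1-2p))+o(1).$$
Since $p<1/2$, we can make $H(\nu)$ as small as we wish, for large $n$, by taking $\varepsilon$ small.

Let $\hat X_i$ be the likelier value of $X_i$ given $M$ and $X_1,\dots,X_{i-\Delta}$. Using $\min\{r,1-r\}\le H(r)/2$,
$$\Pr[\hat X_i\ne X_i]\le\tfrac12H(X_i\mid M,X_{\le i-\Delta})\le\tfrac12\sum_{i-\Delta<j\le i}H(X_j\mid M,X_{<j}).$$
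Summing over $i$ gives $\mathbb E\,d(X,\hat X)\le\Delta H(\nu)n/2$. Fix $\varepsilon$ so that $\Pr[d(X,\hat X)>\gamma n]\le\kappa/4$.

*The attack.* Take $U=(M,X)$, and let $\hat X'$ be the prediction associated with $U'=(M',X')$. At positions $\ell<i<\ell+\Delta$, flip by fair coins. At each $i\ge\ell+\Delta$, let $V_i$ be $\hat X_i$ or $\hat X'_i$ according to a fair coin, and set $E_i=X_i'\oplus V_i$.

This rule respects the delay. It gives $Y_i=X_i\oplus X_i'\oplus V_i$, so the joint law is symmetric.

*The cost.* Call $U$ good if $M$ is light, the prefix has at most $(q+\gamma)\ell$ flips, and $d(X,\hat X)\le\gamma n$. For large $n$, this has probability at least $\kappa/2$.

Call two states close if their predictions differ on at most a fraction $1/2+\gamma$ of the positions $i\ge\ell+\Delta$. Among $Q$ binary words, the average relative distance is at most $Q/(2(Q-1))$. So the constant $Q=2+\lceil1/\gamma\rceil$ works in (3).

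The number of flips from position $\ell+\Delta$ onward is at most $d(X',\hat X')+|\{i:V_i\ne\hat X_i'\}|$. With overwhelming probability, the last term exceeds half the number of positions where the predictions differ by at most $\gamma n$. For good and close states, this gives
$$d(X,Y)\le\big(\alpha q+(1-\alpha)/4+O(\gamma)\big)n\le pn,$$
and likewise for $d(X',Y)$. By (3) and Lemma 5.1, the error probability is bounded away from zero, a contradiction. ∎

### 5.3 The Resilience Is Optimal

A code of low rate need not be predictable, so we need a different attack. It relies on the following lemma.

Let $\mathcal G$ be a set of $L$ real numbers. For words $(z_j,\lambda_j)_j$ and $(z'_j,\lambda'_j)_j$ in $(\{\pm1\}\times\mathcal G)^{n'}$, define
$$D=\frac1{n'}\sum_j\mathbf 1[z_j\ne z'_j],\qquad A=\frac1{n'}\sum_j\mathbf 1[z_j\ne z_j']\operatorname{sgn}(\lambda_j-\lambda'_j).$$

**Lemma 5.3.** *Let $0<\gamma<1/2$, $h=\lfloor8\ln(2L)/\gamma^2\rfloor+1$, and $Q=3^{3\cdot2^h}$. Any $Q$ such words include two with $D\le1/2+\gamma$ and $|A|\le\gamma$.*

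*Proof of Theorem 1.2(2).* Choose $\alpha<1$, $q$, and $\kappa>0$ with
$$\alpha q+(1-\alpha)\theta_\Delta<p,\qquad R\ge\alpha(1-H(q))+2\kappa.$$
Let $\gamma>0$ be small compared with the slack in the first inequality. The state is $U=(M,X_1,\dots,X_\ell)$.

Call the positions $\ell+\Delta,\ell+2\Delta,\dots$ *live*. There are $n'=\lfloor(n-\ell)/\Delta\rfloor$ of them. When acting on a live position, the adversary has seen the state and all earlier live bits. We write live bits as $\pm1$. The *bias* of a live bit is its mean given the state and the earlier live bits.

*Removing tiny biases.* Modify the encoder by replacing every bias of absolute value below $1/n$ with zero. Keep the law of the state, and keep the law of the remaining bits given the state and the live bits. The probability of any codeword grows by a factor of at most $(1-1/n)^{-n}\le4$. It therefore suffices to attack the modified encoder.

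*A coupling of all states.* Let $\mathcal G$ consist of $0$ and the powers $(1-\gamma)^i\ge(1-\gamma)/n$ with $i\ge0$. Then $L=O(\log n)$. For a bias $u$, let $\lambda(u)$ be the largest element of $\mathcal G$ that is at most $|u|$. Let $\epsilon(u)$ be the sign of $u$, with $\epsilon(0)=1$.

For each live position, draw a fresh family of signs $(Z(\lambda))_{\lambda\in\mathcal G}$. Start with $Z(1)=1$. If $\lambda'$ is the next element of $\mathcal G$ below $\lambda$, obtain $Z(\lambda')$ by multiplying $Z(\lambda)$ by an independent sign of mean $\lambda'/\lambda$. Then $\mathbb E\,Z(\lambda)=\lambda$. Moreover, for all $\lambda'<\lambda$, the product $Z(\lambda)Z(\lambda')$ is independent of $Z(\lambda)$.

We extend any number of states simultaneously, using the same signs $Z$ for all of them. Consider a state whose current bias is $u$, and put
$$z=\epsilon(u)Z(\lambda(u)).$$
This has the same law as $x\eta$, where $x$ has mean $u$ and $\eta$ is an independent sign of mean $\lambda(u)/|u|\ge1-\gamma$. (Take $\eta=1$ if $u=0$.) Draw the live bit $x$ from its conditional law given $z$, with private randomness. Then $x$ has the correct bias, and $\eta=xz$ is independent of $x$.

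For the two states $U$ and $U'$, define the received live bit as follows:

- $y=z$, if $\lambda(u)<\lambda(u')$;
- $y=z'$, if $\lambda(u')<\lambda(u)$;
- $y$ is $z$ or $z'$ according to a fair coin, if $\lambda(u)=\lambda(u')$.

Finally, draw the remaining bits of $X$ and $X'$ independently from their conditional laws. Let $Y$ be uniform on the non-live positions after the prefix. The resulting law is symmetric.

*This law is an attack.* Condition on both states and on the earlier live bits of both codewords. We claim that the noise $xy$ is independent of $x$.

If $y=z$, then $xy=\eta$. If $y=z'$, then
$$xy=\eta\cdot\epsilon(u)\epsilon(u')\cdot Z(\lambda(u))Z(\lambda(u')),$$
with $\lambda(u')\le\lambda(u)$. The product of the two $Z$'s is independent of $(x,\eta)$, which proves the claim.

The adversary can therefore sample the noise $xy$ without seeing $x$. By the next live position it has seen $x$, and it samples $x'$ from its conditional law given the past, $x$, and $y$. It flips the non-live positions after the prefix by fair coins. This reproduces the law of $(M,X,Y)$, so Lemma 5.1 applies.

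*The cost.* Call $U$ good if $M$ is light and the prefix has at most $(q+\gamma)\ell$ flips. For large $n$, this has probability at least $\kappa/2$.

Call two states close if the words formed by their pairs $(z,\lambda(u))$ satisfy $D\le1/2+\gamma$ and $|A|\le\gamma$. Closeness now also depends on the coupling. The coupling is exchangeable and is defined for any number of states, so (3) still holds. By Lemma 5.3, we may take $Q=2^{(\log n)^{O(1)}}$.

With overwhelming probability, the following hold for both states:

- at most $\gamma n$ live positions have $\eta=-1$;
- among the ties with $z\ne z'$, the coin favors the other state at most $\gamma n$ more often than half the time;
- at most $(n-\ell-n')/2+\gamma n$ non-live positions after the prefix are flipped.

The number of live positions with $y\ne z$ is then at most $n'(D+A)/2+\gamma n$. For the other state, $A$ is replaced by $-A$. So for good and close states, both $d(X,Y)$ and $d(X',Y)$ are at most
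$$q\ell+\frac{n-\ell-n'}2+\frac{n'}4+O(\gamma)n\le\big(\alpha q+(1-\alpha)\theta_\Delta+O(\gamma)\big)n\le pn.$$
By (3) and Lemma 5.1, the error probability is at least $2^{-(\log n)^{O(1)}}$.

If $p\ge\theta_\Delta$, taking $q=0$ and $\alpha\to0$ shows that $F_{\theta_\Delta}(p)=0$. ∎

## Appendix

## A Finding a Balanced Pair

*Proof of Lemma 5.3.* Order the words, and suppose that no pair is as required. Color each pair, taken in this order, by the first of the following conditions that holds: $D>1/2+\gamma$, $A>\gamma$, or $A<-\gamma$. By the three-color Ramsey bound, some $t=2^h$ words have all their pairs in one color.

The first color is impossible, since the average of $D$ over these pairs is at most $t/(2(t-1))\le1/2+\gamma$.

Consider either of the other two colors, and number the $t$ words in order. For an interval $I$ of words and a position $j$, let $\mu_{I,j}$ be the empirical distribution of their $j$-th symbols.

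The summand of $A$ is an antisymmetric function of two symbols, bounded by $1$ in absolute value. Its bilinear extension $\mathcal B$ to distributions satisfies $\mathcal B(\mu',\mu')=0$, and so $|\mathcal B(\mu,\mu')|\le\|\mu-\mu'\|_1$.

Let $I$ and $I'$ be the two halves of a dyadic interval. Averaging $A$ over $I\times I'$ gives
$$\frac1{n'}\sum_j\|\mu_{I,j}-\mu_{I',j}\|_1>\gamma. \tag{4}$$

Let $\mathcal H_s$ be the average entropy of $\mu_{I,j}$, in nats, over all positions $j$ and all dyadic intervals $I$ of length $2^s$. By Pinsker's inequality, the entropy of $(\mu+\mu')/2$ exceeds the average of the entropies of $\mu$ and $\mu'$ by at least $\|\mu-\mu'\|_1^2/8$. Together with (4) and Jensen's inequality, this gives
$$\mathcal H_{s+1}\ge\mathcal H_s+\gamma^2/8.$$
Since $\mathcal H_0=0$, we get $\mathcal H_h\ge h\gamma^2/8>\ln(2L)$. This is impossible, because the alphabet has only $2L$ symbols. ∎
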